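\documentclass[a4paper,11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumitem}
\usepackage[margin=2.7cm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\F}{\mathbb F}
\newcommand{\Ob}{\overline\Omega}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cM}{\mathcal M}
\newcommand{\cO}{\mathcal O}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\cX}{\mathcal X}
\newcommand{\step}[1]{\vskip 5pt\noindent\textit{#1}\par}

\title{Sharp control regions for heat equations with time delay}
\author{Claude}
\date{Autonomous unpublished manuscript}

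\begin{document}
\maketitle

\begin{abstract}
This paper determines the space-time regions from which a heat equation with time delay can be driven to rest. For one delay $\tau$, the equation is null controllable by controls compactly supported in an open region if and only if the region meets every discrete ray $\{(t+j\tau,x)\}_{j\geq0}$ with $0\leq t\leq\tau$. This is a counterpart of the geometric control condition for waves, and it yields the minimal control time. The same condition is necessary and sufficient for smooth distributed delays that are not flat at $\tau$, and it is sufficient for a large class of delay measures.

With several delays, singularities branch and may cancel, and the ray condition is no longer necessary. For any finite set of delays, commensurate or not, we find the necessary and sufficient condition, which is of Kalman type. In all these cases, each point of the domain must be controlled for a total time larger than the longest delay. The results hold on every bounded domain, and the proofs use no Carleman estimate.
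\end{abstract}

\section{Introduction}

\subsection{Equation under study}
Write $\R^+:=(0,+\infty)$, $\N:=\{0,1,\ldots\}$ and $\N^+:=\N\setminus\{0\}$. Fix a bounded domain $\Omega\subset\R^n$, with no assumption on its boundary, a number $\tau>0$, and a finite real measure $\mu$ on $[0,\tau]$. We consider the controlled equation
\begin{equation}\label{eq}
\begin{cases}
\partial_ty(t,x)=\Delta y(t,x)+\displaystyle\int_{[0,\tau]}y(t-s,x)\,d\mu(s)+u(t,x)&\text{in }\R^+\times\Omega,\\
y=0&\text{on }\R^+\times\partial\Omega,\\
y(0,\cdot)=y_0&\text{in }\Omega,\\
y=\phi&\text{in }(-\tau,0)\times\Omega.
\end{cases}
\end{equation}
The data are $y_0\in L^2(\Omega)$ and $\phi\in L^2((-\tau,0)\times\Omega)$, and $u\in L^2(\R^+\times\Omega)$ is the control. We extend $\mu$ by zero to $\R$ and assume throughout:
\begin{itemize}[leftmargin=4em]
\item[(H)] For some $m\in\N$, the restriction to $\R^+$ of the distributional derivative $\mu^{(m)}$ is a finite measure with nonzero mass at $\tau$.
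\end{itemize}
Every measure with an atom at $\tau$ satisfies (H) with $m=0$. Every kernel of bounded variation with a nonzero left limit at $\tau$ satisfies it with $m=1$. Two classes satisfying (H) receive special attention:
\begin{itemize}[leftmargin=4em]
\item[(S)] $\mu=a\delta_\tau+M(s)\,ds$ with $M\in C^\infty([0,\tau])$, where either $a\neq0$ or $M$ does not vanish to infinite order at $\tau$;
\item[(D)] $\mu=\sum_{i=1}^da_i\delta_{\tau_i}$ with $0<\tau_1<\cdots<\tau_d=\tau$ and $a_i\in\R\setminus\{0\}$.
\end{itemize}
The equation $\partial_ty=\Delta y+ay(t-\tau)+u$, with $a\neq0$, belongs to both.

\subsection{History, motivation and aim}
On a smooth domain, the heat equation can be driven to zero from any open cylinder $(0,T)\times\omega$ (see \cite{FI,LR}). With a delay, the equality $y(T)=0$ does not keep the solution at rest, since the past values act again. One has to make $y$ vanish on a time interval of length $\tau$.

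For a fixed set $\omega$, the equality $y(T)=0$ was obtained in \cite{ABDM} when the coefficient of the delayed term decays fast as $t\to T$; see \cite{AFM} for degenerate equations. Rapid stabilization is studied in \cite{MWY}. Moving control sets were used for viscoelasticity in \cite{CRZ} and for heat equations with memory in \cite{CZZ}, by means of Carleman estimates. That method is applied to equations with delay in \cite{JG}, which gives a sufficient condition for reaching rest. It requires the topological hypotheses of \cite{CRZ} and an assumption linking the Carleman weight to the delay. We know of no necessary and sufficient condition on the control region, even for a single constant delay.

Three facts motivate this work.
\begin{itemize}[leftmargin=4em]
\item[(m1)] For waves, the control regions are essentially those that meet all rays of geometric optics (see \cite{BLR}, and \cite{LLTT} for moving regions). For heat equations with an analytic memory kernel on $[0,+\infty)$, singularities travel along the lines $\R^+\times\{x\}$. Wang, Zhang and Zuazua \cite{WZZ} used this to characterize two-sided observability.
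\item[(m2)] Wang, Yu and Zhang \cite{WYZ} discovered that, for $\mu=a\delta_\tau$, singularities return at the points $(t+j\tau,x)$ and gain two space derivatives at each return. They name controllability and observability among the reasons for studying this phenomenon. It is natural to ask whether these discrete rays are the only obstruction to control.
\item[(m3)] With several incommensurate delays, the time shifts generate a dense subgroup of $\R$, and the usual reduction to one delay is lost. This is a known source of difficulty even for finite-dimensional difference equations (see \cite{CFMS,CMS}).
\end{itemize}
Our aims are the following.
\begin{itemize}[leftmargin=4em]
\item[(p1)] To prove that the discrete rays determine the control regions and the control time.
\item[(p2)] To characterize the control regions for an arbitrary finite set of delays.
\item[(p3)] To find how long each point of $\Omega$ has to be controlled.
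\end{itemize}

\subsection{Notation, spaces and concepts}
Functions are complex valued and $\langle\cdot,\cdot\rangle$ is the bilinear pairing. For real data, the real part of a control is again a control. Unless stated otherwise, convolutions act in time. The reflection of $\kappa$ is $\check\kappa$, and $\chi_E$ is the characteristic function of $E$. For $W\subset\R\times\R^n$, set
\[
\|v\|_W:=\|v\|_{L^2(W\cap(\R\times\Omega))},\qquad W_x:=\{t:(t,x)\in W\}.
\]
If $K$ is compact and $J$ is a neighborhood of $K_{x_0}$, then $K_x\subset J$ for all $x$ near $x_0$.

Let $A\geq0$ be the operator $-\Delta$ with form domain $H_0^1(\Omega)$. Its resolvent is compact. Let $\cH^N$ ($N\in\mathbb Z$) be the scale of spaces with norms $\|(1+A)^{N/2}f\|_{L^2(\Omega)}$, and let $\cX^N$ be the scale with norms $\|(1-\partial_t^2+A)^{N/2}v\|_{L^2(\R\times\Omega)}$. The intersections over all $N$ are denoted by $\cH^\infty$ and $\cX^\infty$. Put
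\[
P:=\partial_t+A,\quad L:=P-\mu*,\qquad P^*:=-\partial_t+A,\quad L^*:=P^*-\check\mu*.
\]
Equation \eqref{eq} has a unique mild solution, which is continuous in $L^2(\Omega)$ for $t\geq0$. With $\phi$ and $u$ extended by zero, the function $y_+:=\chi_{[0,+\infty)}y$ satisfies
\begin{equation}\label{source}
Ly_+=\delta_0\otimes y_0+f_\phi+u,\qquad\text{where } f_\phi:=\chi_{(0,\tau)}\,(\mu*\phi).
\end{equation}
The space of smooth adjoint solutions is
$\cS:=\{\varphi\in C^\infty(\R;\cH^\infty):L^*\varphi=0\text{ on }\R\}$.

\begin{definition}
A control region is a relatively open subset $Q$ of $\R^+\times\Ob$. A control $u$ drives $(y_0,\phi)$ to rest if $y(t)=0$ for all large $t$. Equation \eqref{eq} is null controllable from $Q$ if each pair $(y_0,\phi)$ is driven to rest by a control that vanishes outside a compact subset of $Q$. It is observable from $Q$ if, for some compact $K\subset Q$ and some $C>0$,
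\begin{equation}\label{obs}
\|\varphi(0)\|_{L^2(\Omega)}+\|\varphi\|_{(0,\tau)\times\Omega}\leq C\|\varphi\|_K\quad\text{for all }\varphi\in\cS.
\end{equation}
\end{definition}

\begin{definition}
\begin{itemize}[leftmargin=3em]
\item[$(i)$] The ray from $(t,x)$ is the set $\{(t+j\tau,x):j\in\N\}$. A set $Q\subset\R\times\Ob$ satisfies the ray condition if it meets the ray from each point of $[0,\tau]\times\Ob$.
\item[$(ii)$] Let $\mu$ be of class {\rm(D)}, and put $p(z):=\sum_{i=1}^da_iz^{\tau_i}$. A point $(t,x)$ is linked to $Q$ if there are finitely many times $s_j\in Q_x$ and real polynomials $q\neq0$ and $q_j$ such that
\begin{equation}\label{kalman}
q(p(z))\,z^t=\sum_jq_j(p(z))\,z^{s_j}\quad\text{for all }z>0,\qquad\deg q_j\leq\deg q.
\end{equation}
The set $Q$ satisfies the Kalman condition if each point of $[0,\tau]\times\Ob$ is linked to $Q$.
\end{itemize}
\end{definition}

\subsection{Plan of this paper}
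The three main theorems are stated in Section \ref{s2}. Section \ref{s3} contains local estimates for the heat equation. Section \ref{s4} solves equation \eqref{eq} backward in time and draws some consequences. The main theorems are proved in Section \ref{s5} and illustrated in Section \ref{s6}. Three auxiliary lemmas are proved in Section \ref{s7}.

\section{Main results}\label{s2}

The first main result is the geometric control theorem for equation \eqref{eq}.

\begin{theorem}\label{thm1}
Let $Q$ be a control region, and consider the statements:
\begin{itemize}[leftmargin=4em]
\item[$(i)$] $Q$ satisfies the ray condition;
\item[$(ii)$] equation \eqref{eq} is observable from $Q$;
\item[$(iii)$] equation \eqref{eq} is null controllable from $Q$.
\end{itemize}
Under {\rm(H)}, we have $(i)\Rightarrow(ii)\Rightarrow(iii)$. If $\mu$ is of class {\rm(S)}, in particular if $\mu=a\delta_\tau$ with $a\neq0$, then the three statements are equivalent.
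\end{theorem}

\begin{remark}
We add some comments on Theorem \ref{thm1}.
\begin{itemize}[leftmargin=3em]
\item[$(i)$] The theorem gives the minimal time. Set
\[
T_Q:=\sup_{(t,x)\in[0,\tau]\times\Ob}\ \inf\{t+j\tau:\ j\in\N,\ (t+j\tau,x)\in Q\}.
\]
The infimum is upper semicontinuous in $(t,x)$, so the supremum is attained. Hence, in class {\rm(S)}, the equation is null controllable from $Q\cap\{t<T\}$ if and only if $T>T_Q$. The controlled solution then vanishes for $t\geq T-\tau$, by Proposition \ref{back}.
\item[$(ii)$] When \eqref{obs} holds, the control can be chosen as a bounded linear function of $(y_0,\phi)$, supported in one compact subset of $Q$.
\item[$(iii)$] One may prefer to allow all controls $\chi_Qu$, with $Q$ bounded. The sufficient conditions of this section are then unchanged. The proofs give the necessary conditions in the following form: the ray condition for $\overline Q$, the Kalman condition for each neighborhood of $\overline Q$ in $\R\times\Ob$, and $|(\overline Q)_x|\geq\tau$. The same distinction between a set and its closure occurs for waves.
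\end{itemize}
\end{remark}

The second main result settles the problem for finitely many delays. No arithmetic assumption is made on them.

\begin{theorem}\label{thm2}
Let $\mu$ be of class {\rm(D)} and let $Q$ be a control region. Then the following statements are equivalent:
\begin{itemize}[leftmargin=4em]
\item[$(i)$] $Q$ satisfies the Kalman condition;
\item[$(ii)$] equation \eqref{eq} is observable from $Q$;
\item[$(iii)$] equation \eqref{eq} is null controllable from $Q$.
\end{itemize}
\end{theorem}

\begin{remark}
The following points explain Theorem \ref{thm2}.
\begin{itemize}[leftmargin=3em]
\item[$(i)$] Identity \eqref{kalman} says that, for some $N\in\N$,
\[
\mu^{*N}*\delta_t\in\operatorname{span}\big(\{\mu^{*k}*\delta_t:0\leq k<N\}\cup\{\mu^{*k}*\delta_s:0\leq k\leq N,\ s\in Q_x\}\big).
\]
This is a rank condition on the powers of the delay operator. It is checked separately for each $x$, and it involves neither the Laplacian nor the shape of $\Omega$.
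\item[$(ii)$] Incommensurate delays couple infinitely many instants of a bounded time interval. Nevertheless, controllability always forces the finite identities \eqref{kalman}. No Diophantine condition appears.
\item[$(iii)$] By Theorems \ref{thm1} and \ref{thm2}, the ray condition implies the Kalman condition, and the two coincide when $d=1$. They differ already for $d=2$; see Subsection \ref{ex3}.
\end{itemize}
\end{remark}

The third main result gives the exact time for which each point must be controlled.

\begin{theorem}\label{thm3}
Assume {\rm(H)}. If equation \eqref{eq} is null controllable from a control region $Q$, then
\begin{equation}\label{dwell}
|Q_x|>\tau\quad\text{for every }x\in\Ob.
\end{equation}
If each $Q_x$ is an interval, then \eqref{dwell} is also sufficient for null controllability.
\end{theorem}

\begin{remark}
Two comments on Theorem \ref{thm3} are in order.
\begin{itemize}[leftmargin=3em]
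\item[$(i)$] In the observability theorem of \cite{WZZ} for analytic memory, any positive lower bound on $|Q_x|$ is enough. Here there is a threshold, equal to the longest delay.
\item[$(ii)$] If $\mu$ belongs to neither {\rm(S)} nor {\rm(D)} and some $Q_x$ is not an interval, we have only the sufficient ray condition and the necessary condition \eqref{dwell}. We leave the exact condition open in that case.
\end{itemize}
\end{remark}

\noindent{\bf Strategy to prove main theorems} The proofs rest on four ingredients.
\begin{itemize}[leftmargin=4em]
\item[(s1)] Under (H), the equation can be solved backward in time with a finite loss of derivatives. This extends the backward continuation of atomic delay equations (see \cite{HV}). It allows us to use the compactness-uniqueness argument of \cite{BLR}; see \cite{Ol} for an abstract form of that argument for null controllability.
\item[(s2)] Above each $x\in\Ob$, the \emph{first} singularity of a sequence of adjoint solutions propagates along its whole ray, whatever the shorter delays are (Proposition \ref{first}). The argument is modeled on Titchmarsh's convolution theorem. To localize near a rough boundary we use the wave equation, as in \cite{CGT,Ka}.
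\item[(s3)] For the necessity of the Kalman condition, oscillating solutions turn controllability into a statement on modules over the ring of proper rational functions. (Modules are a classical tool for delay systems; see \cite{FM}.) A count of interior against boundary points then produces finite identities. This count is borrowed from the linear Garden of Eden theorem \cite{CC}.
\item[(s4)] Theorem \ref{thm3} follows from a dimension count in the spirit of Landau's density theorem \cite{La}.
\end{itemize}

\noindent{\bf Novelty} The following contributions appear to be new.
\begin{itemize}[leftmargin=4em]
\item[(n1)] Necessary and sufficient conditions on the control region of a heat equation with delay, together with the minimal time.
\item[(n2)] A finite algebraic criterion that covers incommensurate delays.
\item[(n3)] The threshold \eqref{dwell}, which is the same for all measures satisfying (H).
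\item[(n4)] A propagation result for general delay measures, valid up to the boundary. The results of \cite{WYZ} concern one delay and interior points.
\end{itemize}

\section{Local estimates for the heat equation}\label{s3}

This section studies the operator $G:=(1+P^*)^{-1}$. Since $|1-i\sigma+r^2|^2\geq1+\sigma^2+r^2$ for real $\sigma,r$, it maps $\cX^N$ boundedly into $\cX^{N+1}$. For $W\subset\R\times\R^n$ and $\delta>0$, let $W^\delta:=W+(-\delta,\delta)\times\{|x|<\delta\}$.

\begin{proposition}\label{pseudo}
For all $\delta>0$ and $N\in\N$, there is $C>0$ such that, for every measurable $W$,
\[
\|Gv\|_W\leq\|v\|_{W^\delta}+C\|v\|_{\cX^{-N}},\qquad v\in\cX^\infty.
\]
\end{proposition}

We describe singularities through sequences. A sequence $v=(v_k)$ in $L^2_{loc}(\R;L^2(\Omega))$ is \emph{small on $W$} if $\|v_k\|_W\to0$. It is \emph{regular} at $(t,x)\in\R\times\Ob$ if it is small on a neighborhood of this point, and \emph{singular} there otherwise. The singular points form a closed set. A sequence that is regular at all points of a compact set is small on a neighborhood of that set.

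A sequence is \emph{weakly small} if it lies in $\cX^\infty$ and tends to zero in some $\cX^{-N}$. This property is preserved by $\partial_t$, $A$, $G$ and convolution with finite measures, and these operators commute. Given $x_0\in\Ob$, we set
\begin{equation}\label{defb}
b(v):=\sup\{t:\ v\text{ is small on }(-\infty,t)\times U\text{ for some neighborhood }U\text{ of }x_0\}.
\end{equation}
This number lies in $[-\infty,+\infty]$. Clearly $b(v\pm w)\geq\min\{b(v),b(w)\}$. It follows that equality holds whenever $b(v)\neq b(w)$.

\begin{proposition}\label{rules}
Let $v$ be weakly small, and let $\kappa$ be a finite measure on $[0,+\infty)$.
\begin{itemize}[leftmargin=4em]
\item[$(i)$] If $v$ is regular at $(t,x)$, then so is $Gv$. If $v-G\pi(G)v$ is regular at $(t,x)$ for some polynomial $\pi$, then so is $v$.
\item[$(ii)$] We have $b(Gv)\geq b(v)$, $b(\kappa*v)\geq b(v)$, and $b(\delta_s*v)=b(v)+s$ for $s\in\R$.
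\item[$(iii)$] We have $b(v-\kappa*Gv)=b(v)$.
\item[$(iv)$] If $\kappa(\{0\})\neq0$ and $b(v)>-\infty$, then $b(\kappa*v)=b(v)$.
\end{itemize}
\end{proposition}

\begin{proof}[Proof of Proposition \ref{pseudo}]
Put $\cT_{s,r}v(t):=\cos(r\sqrt A)v(t+s)$. The contraction $\cos(r\sqrt A)$ enlarges supports by at most $|r|$. This finite speed of propagation holds on every open set, since it is equivalent to the Davies--Gaffney estimate for $e^{-tA}$ (see \cite{Si}). Hence
\begin{equation}\label{speed}
\|\cT_{s,r}v\|_W\leq\|v\|_{W^\delta}\quad\text{when }|s|,|r|<\delta.
\end{equation}
We have $Gv(t)=\int_0^{+\infty}e^{-s}e^{-sA}v(t+s)\,ds$. By the spectral theorem and the Fourier transform of the Gaussian,
\[
G=\iint_{\R^2}\Theta(s,r)\,\cT_{s,r}\,ds\,dr,\qquad\Theta(s,r):=\chi_{\R^+}(s)\,(4\pi s)^{-1/2}e^{-s-r^2/(4s)}.
\]
Here $\Theta\geq0$ and $\iint\Theta=1$. Take $\zeta\in C_0^\infty((-\delta,\delta)^2)$ with $0\leq\zeta\leq1$ and $\zeta=1$ near the origin. By \eqref{speed}, the contribution of $\zeta\Theta$ to $\|Gv\|_W$ is at most $\|v\|_{W^\delta}$. The function $(1-\zeta)\Theta$ belongs to the Schwartz class. The corresponding operator is therefore a rapidly decreasing function of $(-i\partial_t,\sqrt A)$, and it maps $\cX^{-N}$ boundedly into $\cX^0$.
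\end{proof}

\begin{proof}[Proof of Proposition \ref{rules}]
The first assertions of $(i)$ and $(ii)$ follow from Proposition \ref{pseudo}. The rest of $(ii)$ follows from Minkowski's inequality and \eqref{defb}.

Let $B$ denote either $G\pi(G)$ or $\kappa*G$. For large $N$, the sequence $B^Nv$ tends to zero in $\cX^0$. The identity
\[
v=\sum_{j=0}^{N-1}B^j(v-Bv)+B^Nv
\]
then gives the second assertion of $(i)$ and the inequality $b(v)\geq b(v-\kappa*Gv)$. The opposite inequality follows from $(ii)$. This proves $(iii)$.

For $(iv)$, choose $\eta>0$ with $|\kappa|((0,\eta))<|\kappa(\{0\})|$. Write $\kappa=\kappa_0+\kappa_1$, where $\kappa_0$ is the restriction of $\kappa$ to $[0,\eta)$. By a Neumann series, $\kappa_0$ has a convolution inverse $\kappa_0^{-1}$, which is a finite measure on $[0,+\infty)$. Since $v=\kappa_0^{-1}*(\kappa*v-\kappa_1*v)$, we get
\[
b(v)\geq\min\{b(\kappa*v),\,b(v)+\eta\}.
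\]
As $b(v)>-\infty$, this gives $b(v)\geq b(\kappa*v)$. With $(ii)$, the proof is complete.
\end{proof}

\section{Backward expression of solutions}\label{s4}

This section expresses a solution that ends at rest in terms of its control. We begin with the consequences of (H); they are proved in Subsection \ref{a1}.

\begin{lemma}\label{mu}
\begin{itemize}[leftmargin=3em]
\item[$(i)$] There are a finite measure $\nu$ on $[0,\tau]$ with $\nu(\{0\})\neq0$, and a polynomial $r$ of degree at most $m$, such that
$(1+\partial_t)^m\check\mu=\delta_{-\tau}*\nu+r(\partial_t)\delta_0$.
\item[$(ii)$] There is a distribution $\beta$, supported in $(-\infty,-\tau]$, with $\mu*\beta=\delta_0$. In class {\rm(D)}, it is a locally finite measure. In class {\rm(S)}, all the powers $\beta^{*j}$ $(j\in\N^+)$ are smooth outside $-\tau\N^+$.
\end{itemize}
\end{lemma}

For a distribution $g$ of the time variable with values in some $\cH^N$, define
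\begin{equation}\label{defE}
\cE g:=-\sum_{j=0}^{+\infty}\beta^{*(j+1)}*P^jg,\qquad\cE^*g:=-\sum_{j=0}^{+\infty}\check\beta^{*(j+1)}*(P^*)^jg.
\end{equation}
We use $\cE$ when the support of $g$ is bounded above, and $\cE^*$ when it is bounded below. The sums are then finite on each bounded time interval. By telescoping,
\begin{equation}\label{inv}
L\cE g=\cE Lg=g,\qquad L^*\cE^*g=\cE^*L^*g=g.
\end{equation}
If $g=0$ for $t>T$, then $\cE g=0$ for $t>T-\tau$.

\begin{proposition}\label{back}
Suppose that $u=0$ for $t>T$, where $T>0$, and that $u$ drives $(y_0,\phi)$ to rest. Then $y=\cE u$ for $t>-\tau$. In particular, $y=0$ for $t>T-\tau$, and
\begin{equation}\label{hist}
\langle\phi,g\rangle=\langle u,\cE^*g\rangle\quad\text{for all }g\in C_0^\infty((-\tau,0)\times\Omega).
\end{equation}
\end{proposition}

\begin{proof}
Extend $y$ by zero for $t<-\tau$. Then $y$ has compact support in time, and $Ly=u+h$ with $h=0$ for $t>0$. By \eqref{inv}, $y=\cE u+\cE h$. The last term vanishes for $t>-\tau$.
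\end{proof}

The operator $\cE$ also shows that the space $\cS$ is large enough for duality.

\begin{proposition}\label{dual}
If \eqref{obs} holds, then each $(y_0,\phi)$ is driven to rest by a control that vanishes outside $K$ and is a bounded linear function of $(y_0,\phi)$.
\end{proposition}

\begin{proof}
By \eqref{obs}, the form $\varphi|_K\mapsto-\langle y_0,\varphi(0)\rangle-\langle f_\phi,\varphi\rangle$ is well defined on the restrictions of elements of $\cS$, and it is bounded in $\|\cdot\|_K$. The Riesz theorem provides a control $u$ with the stated support and dependence on the data, such that $F:=\delta_0\otimes y_0+f_\phi+u$ annihilates $\cS$.

Let $e$ be a real eigenfunction of $A$, with eigenvalue $\lambda$. The scalar operator $\partial_t+\lambda-\mu*$ has its usual fundamental solution $E^+$, supported in $[0,+\infty)$. By \eqref{defE} and \eqref{inv}, it has a second one, $E^-$, supported in $(-\infty,-\tau]$. Put $E:=E^+-E^-$. For every $\theta\in C_0^\infty(\R)$, the function $(\check E*\theta)e$ belongs to $\cS$. Hence the compactly supported distribution $F_e:=\langle F,e\rangle$ satisfies $E*F_e=0$. By \eqref{source},
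\[
\langle y_+,e\rangle=E^+*F_e=E^-*F_e.
\]
The right-hand side vanishes after a time that does not depend on $e$. So $y$ comes to rest.
\end{proof}

We close this section with two lemmas, proved in Subsections \ref{a2} and \ref{a3}. For $\ell>\tau$, write $\|\varphi\|_\ell:=\|\varphi\|_{(0,\ell)\times\Omega}$. An \emph{$\ell$-null sequence} is a sequence in $\cS$ that converges weakly to zero in $L^2((0,\ell)\times\Omega)$.

\begin{lemma}\label{apriori}
Let $\ell>\tau$ and $\theta\in C_0^\infty(\R)$.
\begin{itemize}[leftmargin=4em]
\item[$(i)$] There are $C>0$ and $N\in\N$ such that $\|\varphi(0)\|_{L^2(\Omega)}+\|\theta\varphi\|_{\cX^{-N}}\leq C\|\varphi\|_\ell$ for all $\varphi\in\cS$. In particular, $\|\cdot\|_\ell$ is a norm on $\cS$.
\item[$(ii)$] If $(\varphi_k)$ is $\ell$-null, then it is small on $(-T,0)\times\Omega$ for each $T>0$, and $(\theta\varphi_k)$ is weakly small.
\end{itemize}
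\end{lemma}

A compact set $K\subset[0,+\infty)\times\Ob$ is called a \emph{steering set} if there is $C>0$ such that each $(y_0,\phi)$ is driven to rest by a control $u$ that vanishes outside $K$ and satisfies $\|u\|_{L^2}\leq C(\|y_0\|_{L^2}+\|\phi\|_{L^2})$.

\begin{lemma}\label{baire}
Let $K_1\subset K_2\subset\cdots$ be compact subsets of $[0,+\infty)\times\Ob$. If each $(y_0,\phi)$ is driven to rest by a control supported in one of them, then one of them is a steering set. In particular, if equation \eqref{eq} is null controllable from $Q$, then $Q$ contains a steering set.
\end{lemma}

\section{Proofs of main results}\label{s5}

\subsection{Proof of Theorem \ref{thm1}}
The key point is the propagation of the first singularity.

\begin{proposition}\label{first}
Let $\varphi=(\varphi_k)$ be an $\ell$-null sequence, and let $x_0\in\Ob$. Suppose that $\varphi$ is singular at some point of $\R\times\{x_0\}$. Then there is a least $t_0$ such that $\varphi$ is singular at $(t_0,x_0)$. Moreover, $t_0\geq0$, and $\varphi$ is singular at $(t_0+j\tau,x_0)$ for every $j\in\N$.
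\end{proposition}

\begin{proof}
The singular set is closed, and it lies in $\{t\geq0\}$ by Lemma \ref{apriori}$(ii)$. So $t_0$ exists and $t_0\geq0$. Fix $j\in\N^+$ and $T>t_0+(j+2)\tau$. Take $\theta\in C_0^\infty(\R)$ with $\theta=1$ on $[-\tau,T]$. The sequence $v:=\theta\varphi$ is weakly small, and $b(v)=t_0$. Put
\[
H:=(1+\partial_t)^{-m},\qquad R:=HG.
\]
Note that $(1+\partial_t)^{-1}$ is the convolution with $\chi_{\R^+}e^{-t}$.

\step{Step 1. We prove that $b(R^jv)=t_0+j\tau$.}
The weakly small sequence
\[
g:=L^*v=-\theta'\varphi+\theta\,(\check\mu*\varphi)-\check\mu*(\theta\varphi)
\]
vanishes for $t\in[-\tau,T-\tau]$. For $t<-\tau$, it involves only the values of $\varphi$ on a bounded interval of negative times. Hence $b(g)\geq T-\tau$, by Lemma \ref{apriori}$(ii)$.

By Lemma \ref{mu}$(i)$, $\check\mu*v=\delta_{-\tau}*\nu*Hv+r(\partial_t)Hv$. Since $\deg r\leq m$, the operator $1+r(\partial_t)H$ is the convolution with a finite measure $\kappa$ on $[0,+\infty)$. We apply $R^iG$ to the equality $(1+P^*)v=v+\check\mu*v+g$ and obtain
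\begin{equation}\label{rec}
\delta_{-\tau}*\nu*R^{i+1}v=\big(R^iv-\kappa*GR^iv\big)-R^iGg,\qquad i\in\N.
\end{equation}
Let $b_i:=b(R^iv)$. We use Proposition \ref{rules}. First, $b_i\geq t_0>-\infty$ for all $i$. Next, the value of $b$ is $b_{i+1}-\tau$ on the left-hand side of \eqref{rec}, it is $b_i$ on the bracket, and it is at least $T-\tau$ on the last term. Thus $b_{i+1}=b_i+\tau$ whenever $b_i<T-\tau$. The claim follows by induction.

\step{Step 2. We prove that $\varphi$ is singular at $(t_j,x_0)$, where $t_j:=t_0+j\tau$.}
Suppose not. Then $v$, and hence $G^jv$, is regular at this point. So $G^jv$ is small on $I\times U$, for some interval $I=(t_j-2\eta,t_j+2\eta)$ and some neighborhood $U$ of $x_0$. By Step 1, after shrinking $U$, the sequence $R^jv$ is small on $(-\infty,t_j-\eta)\times U$. Let $I':=(t_j-2\eta,t_j-\eta)$. Smooth functions $f$ of one variable satisfy
\[
\|f\|_{L^2(I)}\leq C\big(\|f\|_{L^2(I')}+\|(1+\partial_t)^{mj}f\|_{L^2(I)}\big),
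\]
by variation of constants and the equivalence of norms on the kernel of $(1+\partial_t)^{mj}$. The same is then true for functions with values in $L^2(U\cap\Omega)$. Since $(1+\partial_t)^{mj}R^jv=G^jv$, the sequence $R^jv$ is small on $I\times U$. Hence $b(R^jv)\geq t_j+2\eta$, which contradicts Step 1.
\end{proof}

The next lemma turns propagation into observability.

\begin{lemma}\label{cu}
Let $\ell>\tau$. Let $Q'$ and $Q$ be control regions such that $\overline{Q'}$ is a compact subset of $Q$ and $Q'_x\neq\emptyset$ for all $x\in\Ob$. Suppose that every $\ell$-null sequence that is small on $Q'$ is regular at all points of $[0,\ell]\times\Ob$. Then equation \eqref{eq} is observable from $Q$.
\end{lemma}

\begin{proof}
By compactness of $[0,\ell]\times\Ob$, the hypothesis gives
\begin{equation}\label{hyp}
(\varphi_k)\text{ is $\ell$-null and small on }Q'\ \Longrightarrow\ \|\varphi_k\|_\ell\to0.
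\end{equation}

\step{Step 1. We prove that $\mathcal N:=\{\varphi\in\cS:\|\varphi\|_{Q'}=0\}$ is trivial.}
An infinite orthonormal sequence in $(\mathcal N,\|\cdot\|_\ell)$ would contradict \eqref{hyp}. So $\mathcal N$ has finite dimension. It is invariant under $\partial_t$, because $Q'$ is open. If $\mathcal N\neq\{0\}$, it therefore contains an eigenvector $e^{zt}f(x)$ of $\partial_t$, with $f\neq0$. But every $Q'_x$ is nonempty, so $f$ vanishes near every point of $\Omega$. This is a contradiction.

\step{Step 2. We prove \eqref{obs}.}
Let $K$ be the closure of $(Q')^\delta\cap(\R\times\Ob)$, with $\delta>0$ so small that $K\subset Q$. By Lemma \ref{apriori}$(i)$, it is enough to show that $\|\varphi\|_\ell\leq C\|\varphi\|_K$ on $\cS$. Otherwise there are $\varphi_k\in\cS$ with $\|\varphi_k\|_\ell=1$ and $\|\varphi_k\|_K\to0$. By the same lemma and a diagonal argument, we may assume that there is a distribution $\varphi$ such that, for each $\theta\in C_0^\infty(\R)$, $\theta\varphi_k$ converges weakly to $\theta\varphi$ in some $\cX^{-N}$. Then $L^*\varphi=0$.

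For $0<h<\delta$, let $\rho_h\geq0$ be a standard mollifier supported in $(-h,h)$, and set
\[
J_h:=\iint\rho_h(s)\rho_h(r)\,\cT_{s,r}\,ds\,dr.
\]
This operator commutes with $L^*$, enlarges time supports by at most $h$, and maps each $\cX^{-N}$ continuously into $\cX^\infty$. Hence $J_h\varphi\in\cS$, and $J_h\varphi_k\to J_h\varphi$ weakly in $L^2_{loc}(\R;L^2(\Omega))$. By \eqref{speed}, $\|J_h\varphi_k\|_{Q'}\leq\|\varphi_k\|_K\to0$. So $J_h\varphi\in\mathcal N=\{0\}$. Letting $h\to0$, we find $\varphi=0$. Thus $(\varphi_k)$ is $\ell$-null, which contradicts \eqref{hyp}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
The implication $(ii)\Rightarrow(iii)$ is Proposition \ref{dual}. Two implications remain.

\step{Step 1. We prove $(i)\Rightarrow(ii)$.}
Since $Q$ is open and $[0,\tau]\times\Ob$ is compact, there are $\ell>\tau$ and a control region $Q'$, with compact closure in $Q$, that meets the ray from each point of $[0,\ell]\times\Ob$. An $\ell$-null sequence that is small on $Q'$ is regular at all points of $Q'$. By Proposition \ref{first}, it has no singular point in $[0,\ell]\times\Ob$. Now Lemma \ref{cu} gives $(ii)$.

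\step{Step 2. We prove $(iii)\Rightarrow(i)$ in class {\rm(S)}.}
Let $K\subset Q$ be a steering set. Suppose that the ray from some point of $[0,\tau]\times\Ob$ misses $K$. Since $K$ is compact, all nearby rays miss it too. So there are a nonempty open interval $I\subset(0,\tau)$ and a ball $B\subset\Omega$ such that $(I+\tau\N)\times B$ is disjoint from $K$.

Let $0\neq f\in C_0^\infty(B)$, and let $u$ be a control, supported in $K$, that drives $(0,\phi)$ to rest. By Proposition \ref{back},
\[
\langle\phi(\cdot),f\rangle=-\sum_{j\geq0}\beta^{*(j+1)}*\langle P^ju,f\rangle\quad\text{on }(-\tau,0).
\]
The sum is finite, and each distribution $\langle P^ju,f\rangle$ vanishes on $I+\tau\N$. The singular support of a convolution lies in the sum of the singular supports (see \cite[Section 4.2]{Ho}). By Lemma \ref{mu}$(ii)$, the function $\langle\phi(\cdot),f\rangle$ is therefore smooth on $I-\tau$. This cannot hold for all $\phi\in L^2((-\tau,0)\times\Omega)$. Hence $K$, and so $Q$, satisfies the ray condition.
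\end{proof}

\subsection{Proof of Theorem \ref{thm2}}
In this subsection $\mu$ is of class (D). We need some algebraic notation.

Let $\F:=\R(\lambda)$ be the field of rational functions, and let $\cO\subset\F$ be the ring of those that are bounded as $\lambda\to\infty$. It is a principal ideal domain, and its non-units form the ideal $\lambda^{-1}\cO$. Let $\cR$ be the ring of formal finite sums $w=\sum_{s\in\R}w_sz^s$ with $w_s\in\F$. The \emph{exponents} of $w$ are the numbers $s$ with $w_s\neq0$. We call $w$ \emph{primitive} if all $w_s$ lie in $\cO$ and at least one is a unit. Letting $\lambda\to\infty$, one sees that a product of primitive elements is primitive. For $S\subset\R$, define the $\cO$-module
\[
\cM(S):=(\lambda-p)\cR+\sum_{s\in S}\cO z^s.
\]
If $z^t\in\cM(Q_x)$, then $(t,x)$ is linked to $Q$. Indeed, it suffices to multiply by a common denominator $q(\lambda)$ of all coefficients and to substitute $\lambda=p(z)$.

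In the next two lemmas, $K$ is a steering set, $T>\tau$ is such that $K\subset[0,T]\times\Ob$, and
\begin{equation}\label{defJ}
J:=K_{x_0}+[-\eta,\eta],\quad\text{with }x_0\in\Ob\text{ and }\eta>0.
\end{equation}
The first lemma says that no finite family of singularities can hide from $K$.

\begin{lemma}\label{formal}
Let $c:\R\to\F$ have finite support. Suppose that
\[
\lambda c(s)=\sum_{i=1}^da_ic(s+\tau_i)\ \text{ for }s\in[0,T],\qquad c(s)\in\cO\ \text{ for }s\in J.
\]
Then $c(s)\in\cO$ for all $s\in(0,\tau)$.
\end{lemma}

\begin{proof}
We first claim that every $\varphi\in C_0^\infty(\R\times\Omega)$ with $L^*\varphi=0$ on $[0,T]\times\Omega$ satisfies
\begin{equation}\label{obs2}
\|\varphi\|_{(0,\tau)\times\Omega}\leq C\|\varphi\|_K.
\end{equation}
Put $f:=\chi_{(0,\tau)}\overline\varphi$ and $\phi:=\chi_{(-\tau,0)}(\beta*f)$. Since $\beta$ is a locally finite measure, $\|\phi\|_{L^2}\leq C\|f\|_{L^2}$. Since $\beta*f-\phi$ vanishes for $t>-\tau$, we have $f_\phi=f$. Let $u$ drive $(0,\phi)$ to rest, as in the definition of a steering set. By Proposition \ref{back}, $y_+$ is supported in $[0,T]$. So \eqref{source} gives $\langle f+u,\varphi\rangle=\langle y_+,L^*\varphi\rangle=0$, and \eqref{obs2} follows.

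Now let $q$ be a common denominator of the values of $c$, so that each $c_s:=qc(s)$ is a polynomial. Choose a ball $B\subset\Omega$ such that $K_x\subset J$ for all $x\in B$. For $0\neq g_0\in C_0^\infty((-\delta,\delta)\times B)$ and $\omega>0$, set
\[
g:=e^{i\omega t}g_0,\qquad\varphi:=\sum_sc_s(P^*)\,g(\cdot-s,\cdot).
\]
Then $L^*\varphi=\sum_se_s(P^*)\,g(\cdot-s,\cdot)$, where $e_s:=\lambda c_s-\sum_ia_ic_{s+\tau_i}$. Only finitely many $e_s$ are nonzero, and none of them has $s\in[0,T]$.

Fix $s_0\in(0,\tau)$ with $c_{s_0}\neq0$. Since $[0,T]$ and $J$ are closed, we can fix $\delta>0$ so small that the following hold: $L^*\varphi=0$ on $[0,T]\times\Omega$; the terms of $\varphi$ have disjoint supports; those with $s\notin J$ vanish on $K$; and the one with $s=s_0$ is supported in $(0,\tau)\times B$. Then \eqref{obs2} yields
\[
\|c_{s_0}(P^*)g\|_{L^2}\leq C\sum_{s\in J}\|c_s(P^*)g\|_{L^2}.
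\]
As $\omega\to+\infty$, the norm of $c_s(P^*)g$ is of exact order $\omega^{\deg c_s}$ when $c_s\neq0$. We have $\deg c_s\leq\deg q$ for $s\in J$. Hence $\deg c_{s_0}\leq\deg q$, that is, $c(s_0)\in\cO$.
\end{proof}

The second lemma produces relations whose exponents lie in an arbitrarily short interval.

\begin{lemma}\label{short}
For each nonempty open interval $I\subset(0,\tau)$, the module $\cM(J)$ contains a primitive element whose exponents lie in $I$.
\end{lemma}

\begin{proof}
The proof has three steps.

\step{Step 1. We construct a finite set of times with a small boundary.}
Let $\Gamma$ be a finitely generated dense subgroup of $\R$ containing $\tau_1,\ldots,\tau_d$. (If the delays are commensurate, add one generator.) Let $\gamma_0,\ldots,\gamma_r$ be a $\mathbb Z$-basis of $\Gamma$; then $r\geq1$. For $s=\sum_{i=0}^rn_i\gamma_i$, put $|s|_*:=\max_{1\leq i\leq r}|n_i|$. Set $D:=\max_i|\tau_i|_*$ and
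\[
F_\rho:=\{s\in\Gamma\cap[0,T+\tau]:|s|_*\leq\rho\},\qquad\rho\in\N.
\]
Each choice of $(n_1,\ldots,n_r)$ gives at most $1+(T+\tau)/|\gamma_0|$ points of $[0,T+\tau]$. Hence $F_\rho$ is finite, and $\#(F_{\rho+2D}\setminus F_\rho)=O(\rho^{r-1})$.

By density, there is a finite set $\Gamma_0\subset\Gamma$ such that $I-\Gamma_0$ covers the circle $\R/\gamma_0\mathbb Z$. So, for each $(n_1,\ldots,n_r)$, there are $n_0\in\mathbb Z$ and $\sigma\in\Gamma_0$ with $\sigma+\sum_{i=0}^rn_i\gamma_i\in I$. A given point arises from at most $\#\Gamma_0$ vectors $(n_1,\ldots,n_r)$. Hence $\#(F_\rho\cap I)\geq c_0\rho^r$ for some $c_0>0$ and all large $\rho$. We can therefore fix $\rho$ so that
\begin{equation}\label{count}
\#(F\cap I)>\#F',\quad\text{where }F:=F_\rho\text{ and }F':=F_{\rho+2D}\setminus F_\rho.
\end{equation}

\step{Step 2. For each $s_0\in F\cap I$, we find $h_{s_0}\in\cR$, with exponents in $F'$, such that $z^{s_0}-h_{s_0}\in\cM(J)$.}
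Let $V:=\sum_{s\in F}\F z^s$, and let $\Pi:\cR\to V$ delete the monomials with exponents outside $F$. Put $E:=\{s\in\Gamma\cap[0,T]:|s|_*\leq\rho+D\}$. If $s\in E$, the exponents of $(\lambda-p)z^s$ lie in $F\cup F'$. If $s\in[0,T]\setminus E$, none of them lies in $F$. Define
\[
V_0:=\sum_{s\in E}\F\,\Pi\big((\lambda-p)z^s\big),\qquad V_1:=V_0+\sum_{s\in J\cap F}\cO z^s.
\]
Each element of $V_1$ differs from an element of $\cM(J)$ by a sum with exponents in $F'$. So it suffices to show that $z^{s_0}\in V_1$.

Suppose not. The $\cO$-module $V_1/V_0$ is finitely generated and torsion free, so it has a basis. This basis is linearly independent over $\F$, and we complete it to an $\F$-basis of $V/V_0$. Either $z^{s_0}$ has a coordinate outside $\cO$ along one of the original vectors, or it has a nonzero coordinate along an added vector. In both cases, a multiple of that coordinate is an $\F$-linear form $\Lambda$ on $V$ with
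\[
\Lambda(V_0)=\{0\},\qquad\Lambda(V_1)\subset\cO,\qquad\Lambda(z^{s_0})\notin\cO.
\]
The function $c(s):=\Lambda(\Pi z^s)$ then contradicts Lemma \ref{formal}.

\step{Step 3. We eliminate the boundary terms.}
By \eqref{count}, there is a nontrivial relation $\sum_{s\in F\cap I}w_sh_s=0$ with $w_s\in\F$. After division by a coefficient of maximal growth at infinity, all $w_s$ lie in $\cO$ and one of them equals $1$. Then $\sum_sw_sz^s=\sum_sw_s(z^s-h_s)$ is primitive and belongs to $\cM(J)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
Again, $(ii)\Rightarrow(iii)$ is Proposition \ref{dual}. Step 1 proves $(i)\Rightarrow(ii)$, and Steps 2--4 prove $(iii)\Rightarrow(i)$.

\step{Step 1. We prove $(i)\Rightarrow(ii)$.}
Identity \eqref{kalman} is preserved when $t$ and all $s_j$ are translated by the same amount. By compactness, there are $\ell>\tau$ and a control region $Q'$, with compact closure in $Q$, to which each point of $[0,\ell]\times\Ob$ is linked. The left-hand side of \eqref{kalman} is not identically zero, so every $Q'_x$ is nonempty.

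Let $\varphi$ be an $\ell$-null sequence that is small on $Q'$, and let $(t,x)\in[0,\ell]\times\Ob$. Take \eqref{kalman} with $s_j\in Q'_x$. The functions $z\mapsto z^s$ are linearly independent. So the identity stays true when $z^s$ is replaced by the shift $Z^sf:=f(\cdot+s)$. The space $\cS$ is invariant under shifts, and $p(Z)=P^*$ on $\cS$. Therefore
\[
q(P^*)\varphi=\sum_jq_j(P^*)Z^{s_j-t}\varphi.
\]
Let $v:=\theta\varphi$, where $\theta\in C_0^\infty(\R)$ equals $1$ near $t$ and near all $s_j$. Then
\begin{equation}\label{qv}
q(P^*)v=\sum_jq_j(P^*)Z^{s_j-t}v+g,
\end{equation}
where $g$ is weakly small and vanishes at times near $t$. The sequences $Z^{s_j-t}v$ are weakly small and regular at $(t,x)$.

Apply $G^N$ to \eqref{qv}, with $N:=\deg q$. Since $GP^*=1-G$ and $\deg q_j\leq N$, each $G^Nq_j(P^*)$ is a polynomial in $G$. Moreover, $G^Nq(P^*)=c\,(1-G\pi(G))$, where $c\neq0$ is the leading coefficient of $q$ and $\pi$ is a polynomial. By Proposition \ref{rules}$(i)$, $v$ is regular at $(t,x)$, and so is $\varphi$. Now Lemma \ref{cu} gives $(ii)$.

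\step{Step 2. Assuming $(iii)$, we construct one relation that is valid at all times $t\leq\tau$.}
Let $K\subset Q$ be a steering set and let $x_0\in\Ob$. Choose $\eta\in(0,\tau/2)$ with $K_{x_0}+[-4\eta,4\eta]\subset Q_{x_0}$, and let $J$ be given by \eqref{defJ}. Write
\[
\cM:=\cM\big(K_{x_0}+[-4\eta,4\eta]\big),\qquad\cM_t:=\cM\big((-\infty,t]\big).
\]
To obtain $(i)$, it is enough to prove that $\cM_\tau\subset\cM$. We first note that
\begin{equation}\label{filt}
\cM_\tau=\cM([0,\tau])\qquad\text{and}\qquad\cM_{t+\tau}=\lambda\cM_t\quad\text{for all }t\in\R.
\end{equation}
Indeed, modulo $(\lambda-p)\cR$, we have
\[
z^s\equiv\lambda^{-1}\sum_{i=1}^da_iz^{s+\tau_i}\qquad\text{and}\qquad a_dz^s\equiv\lambda z^{s-\tau}-\sum_{i<d}a_iz^{s-(\tau-\tau_i)}.
\]
Finitely many applications of the first congruence move any negative exponent into $[0,\tau]$. This congruence also gives $\lambda\cM_t\subset\cM_{t+\tau}$. For $s\leq t+\tau$, finitely many applications of the second one give $z^s\in\lambda\cM_t+\cM_t=\lambda\cM_t$. This proves \eqref{filt}.

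Choose $t_1,\ldots,t_l\in(0,\tau)$ such that each point of $[0,\tau]$ is within $\eta$ of some $t_i$. By Lemma \ref{short}, there are primitive elements $w^{(i)}$, with exponents in $(-\eta/l,\eta/l)$, such that $z^{t_i}w^{(i)}\in\cM(J)$. Their product $w'$ is primitive and has exponents in $(-\eta,\eta)$. If $|t-t_i|\leq\eta$, then
\[
z^tw'=\Big(z^{t-t_i}\prod_{j\neq i}w^{(j)}\Big)\,z^{t_i}w^{(i)}\in\cM\big(J+[-2\eta,2\eta]\big).
\]
Let $s^*$ be the largest exponent of $w'$ whose coefficient is a unit, and put $w:=z^{-s^*}w'$. Then $z^tw\in\cM$ for all $t\in[0,\tau]$. By \eqref{filt},
\begin{equation}\label{wM}
z^tw\in\lambda^k\cM\quad\text{whenever }k\in\N\text{ and }t\leq(k+1)\tau.
\end{equation}
The coefficient $w_0$ is a unit, $w_s\in\lambda^{-1}\cO$ for $s>0$, and any two exponents of $w$ differ by less than $2\eta$. Fix $\delta\in(0,\tau-2\eta)$ smaller than the distance between any two distinct exponents of $w$.

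\step{Step 3. We prove that $\cM_\tau\subset\cM+\cM_t$ for every $t\in\R$.}
Let $s\leq\tau$. We solve the relation $z^sw\in\cM$ for the term $w_0z^s$ and use \eqref{filt}. This gives
\[
z^s\in\cM+\cM_{s-\delta}+\lambda^{-1}\cM_{s+2\eta}=\cM+\cM_{s-\delta}+\cM_{s+2\eta-\tau}=\cM+\cM_{s-\delta}.
\]
Hence $\cM_t\subset\cM+\cM_{t-\delta}$ for all $t\leq\tau$. The claim follows by iteration.

\step{Step 4. We prove that $\cM_t\subset\cM$ for some $t\in\R$.}
The extreme exponents of a nonzero element of $(\lambda-p)\cR$ differ by at least $\tau$. So $w$ belongs to $\cM$ but not to $(\lambda-p)\cR$, and hence $K_{x_0}\neq\emptyset$.

Call an interval \emph{good} if there is one $k\in\N$ such that $z^s\in\lambda^k\cM$ for all $s$ in the interval. Note that $\lambda^k\cM$ increases with $k$. For $s_0\in K_{x_0}$, the interval $[s_0-4\eta,s_0+4\eta]$ is good. Suppose that $[\alpha,\alpha']$ is good and $\alpha'-\alpha\geq2\eta$. Let $\sigma$ be the smallest exponent of $w$. For $s\in[\alpha-\delta,\alpha]$, write
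\[
z^s=w_\sigma^{-1}\Big(z^{s-\sigma}w-\sum_{s'>\sigma}w_{s'}z^{s+s'-\sigma}\Big).
\]
The exponents $s+s'-\sigma$ in the sum lie in $[\alpha,\alpha']$. The finitely many coefficients do not depend on $s$, and they lie in $\lambda^{k'}\cO$ for some $k'$. With \eqref{wM}, this shows that $[\alpha-\delta,\alpha']$ is good. The same argument with the largest exponent of $w$ extends the interval by $\delta$ to the right.

After finitely many extensions, $[0,\tau]$ is good. So $\cM_\tau\subset\lambda^k\cM$ for some $k$, and \eqref{filt} gives $\cM_{\tau-k\tau}\subset\cM$.

\vskip 5pt
Steps 3 and 4 yield $\cM_\tau\subset\cM\subset\cM(Q_{x_0})$. Since $x_0$ was arbitrary, $Q$ satisfies the Kalman condition.
\end{proof}

\subsection{Proof of Theorem \ref{thm3}}

\begin{proof}[Proof of Theorem \ref{thm3}]
An open interval in $\R^+$ of length greater than $\tau$ meets $t+\tau\N$ for each $t\in[0,\tau]$. So the second assertion follows from Theorem \ref{thm1}.

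For the first assertion, let $K\subset Q$ be a steering set and let $x_0\in\Ob$. Since $K_{x_0}$ is a compact subset of the open set $Q_{x_0}$, it suffices to prove that $|K_{x_0}|\geq\tau$. We suppose that $|K_{x_0}|<\tau$. Taking $\phi=\overline g$ in \eqref{hist}, we have
\begin{equation}\label{obs3}
\|g\|_{L^2}\leq C\|\cE^*g\|_K\quad\text{for all }g\in C_0^\infty((-\tau,0)\times\Omega).
\end{equation}

\step{Step 1. We choose the test functions.}
Cover $K_{x_0}$ by finitely many bounded open intervals $J_j$ of total length less than $\tau$. Take $\theta_j\in C_0^\infty(J_j)$ with $\sum_j\theta_j=1$ near $K_{x_0}$. There is an open cube $B\subset\Omega$ such that $\sum_j\theta_j=1$ on $K_x$ for all $x\in B$. If $g\in C_0^\infty((-\tau,0)\times B)$, then by \eqref{defE} the function $\cE^*g$ is supported in $\R\times B$, and $h_j:=\theta_j\cE^*g$ belongs to $C_0^\infty(J_j\times B)$. So \eqref{obs3} gives
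\begin{equation}\label{obs4}
\|g\|_{L^2}\leq C\sum_j\|h_j\|_{L^2}.
\end{equation}

Choose a closed box $W\subset(-\tau,0)\times B$ and $\varepsilon>0$ such that
\begin{equation}\label{vol}
|W|>(1+\varepsilon)^{n+1}\sum_j|J_j\times B|.
\end{equation}
Take $\zeta\in C_0^\infty((-\tau,0)\times B)$ with $\zeta=1$ on $W$. For a box $Y\subset\R^{1+n}$, let $Y^*$ be the lattice of frequencies of its Fourier basis. With $|\cdot|$ the maximum norm, the number of $\xi\in Y^*$ with $|\xi|\leq\rho$ is asymptotic to $|Y|(\rho/\pi)^{n+1}$. Write $X:=(t,x)$ and consider
\[
g(X)=\zeta(X)\sum_{\xi\in W^*,\,|\xi|\leq\rho}c_\xi e^{i\xi\cdot X}.
\]
We impose on the coefficients the linear conditions
\begin{equation}\label{lin}
\widehat{h_j}(\xi')=0\quad\text{for all $j$ and all }\xi'\in(J_j\times B)^*\text{ with }|\xi'|\leq(1+\varepsilon)\rho.
\end{equation}
For large $\rho$, there are fewer conditions than unknowns, by \eqref{vol}. So there is a solution with $\sum|c_\xi|^2=1$. It satisfies $\|g\|_{L^2}^2\geq|W|$.

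\step{Step 2. We prove that $\|h_j\|_{L^2}\to0$ as $\rho\to+\infty$.}
By \eqref{defE}, there is a compactly supported distribution $E$ on $\R^{1+n}$, independent of $g$, such that $h_j=\theta_j\,(E*g)$. Here the convolution is in all variables. Let $N_0$ be the order of $E$. We have
\[
\theta_j\,\big(E*(\zeta e^{i\xi\cdot X})\big)=e^{i\xi\cdot X}\psi_\xi,\qquad\text{where }\psi_\xi:=\theta_j\,\big((e^{-i\xi\cdot X}E)*\zeta\big).
\]
The functions $\psi_\xi$ are supported in a fixed compact set, and each of their derivatives is $O((1+|\xi|)^{N_0})$. If $|\xi|\leq\rho$ and $|\xi'|>(1+\varepsilon)\rho$, then $|\xi'-\xi|\geq\varepsilon|\xi'|/(1+\varepsilon)$. Summing over $\xi$, we obtain for every $N\in\N$
\[
|\widehat{h_j}(\xi')|\leq C_N\,\rho^{N_0+n+1}|\xi'|^{-N}\quad\text{when }|\xi'|>(1+\varepsilon)\rho.
\]
We take $N$ large and use \eqref{lin} and Parseval's identity on $J_j\times B$. This gives $\|h_j\|_{L^2}\to0$, which contradicts \eqref{obs4} and ends the proof.
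\end{proof}

\section{Examples}\label{s6}

\subsection{A window that crosses the domain once}
Let $\Omega=(0,1)$. A window of width $w>0$ moving at speed $c>0$ gives the region
\[
Q=\{(t,x)\in\R^+\times[0,1]:ct-w<x<ct\}.
\]
Each $Q_x$ is an interval of length $w/c$. By Theorem \ref{thm3}, for every $\mu$ satisfying (H), the equation is null controllable from $Q$ if and only if $c<w/\tau$. The delay thus imposes a speed limit on the actuator.

\subsection{A window that moves periodically}
Let $Q$ be periodic in time with period $T_0$, and suppose that $Q_x\neq\emptyset$ for each $x\in\Ob$. If $\tau/T_0$ is irrational, then $t+\tau\N$ is dense modulo $T_0$. So the ray condition holds, and the equation is null controllable from $Q$, however thin $Q$ is. If $\tau/T_0$ is an integer, then the ray condition holds only for $Q=\R^+\times\Ob$. In class (S), no smaller region with that period works, although each point is controlled for an infinite total time.

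\subsection{Control without the ray condition}\label{ex3}
Consider $\partial_ty=\Delta y+y(t-1)+y(t-2)+u$. Here $\tau=2$ and $p=z+z^2$. For $0<\varepsilon<1/2$, let
\[
Q:=\big((2-\varepsilon,3+\varepsilon)\cup(4-\varepsilon,5+\varepsilon)\big)\times\Ob.
\]
The ray from $(3/2,x)$ misses $Q$. However,
\[
p^2=(2p+1)z^2-z^4\qquad\text{and}\qquad p=(p+1)z-z^3.
\]
After multiplication by $z^t$, the first identity links $(t,x)$ to $Q$ for $t\in[0,1]$, and the second does so for $t\in[1,2]$. By Theorem \ref{thm2}, the equation is null controllable from $Q$. By Theorem \ref{thm1}, this property is lost if the term $y(t-1)$ is removed.

\section{Appendices}\label{s7}

\subsection{Proof of Lemma \ref{mu}}\label{a1}
\begin{proof}
Assertion $(i)$ is clear if $m=0$. Let $m\geq1$. By (H), $\mu$ has a density on $\R^+$ whose derivatives of order at most $m-1$ have bounded variation. These derivatives have limits at $0$. So, for $k\leq m$, the distribution $\mu^{(k)}$ is a finite measure on $(0,\tau]$ plus a combination of $\delta_0,\ldots,\delta_0^{(k)}$. This measure has an atom at $\tau$ only for $k=m$. Reflecting, we obtain $(i)$.

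For $(ii)$, put $\sigma:=\delta_\tau*(1+\partial_t)^m\check\mu=\nu+r(\partial_t)\delta_\tau$. Choose $\eta\in(0,\tau)$ with $|\nu|((0,\eta))<|\nu(\{0\})|$. Write $\sigma=\sigma_0+\sigma_1$, where $\sigma_0$ is the restriction of $\nu$ to $[0,\eta)$. Then $\sigma_0$ has an inverse $\sigma_0^{-1}$, which is a finite measure on $[0,+\infty)$. Since $\sigma_1$ is supported in $[\eta,+\infty)$, the series
\begin{equation}\label{neu}
\sigma^{-1}=\sigma_0^{-1}*\sum_{j\geq0}(-\sigma_0^{-1}*\sigma_1)^{*j}
\end{equation}
is locally finite. It is the unique inverse of $\sigma$ supported in $[0,+\infty)$. We define $\beta$ by $\check\beta:=\delta_\tau*(1+\partial_t)^m\sigma^{-1}$. Then $\check\mu*\check\beta=\delta_0$. In class (D) we have $m=0$, and all terms of \eqref{neu} are measures.

In class (S), we split $\sigma$ differently. On $(-\infty,\tau)$, it equals $\sigma_0:=c\delta_0+\chi_{\R^+}h$, where $c\neq0$ and $h$ can be taken in $C^\infty([0,+\infty))$. The Volterra equation
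\[
ch_1(t)+\int_0^th(t-s)h_1(s)\,ds=-h(t)/c
\]
has a solution $h_1\in C^\infty([0,+\infty))$, and $\sigma_0^{-1}=c^{-1}\delta_0+\chi_{\R^+}h_1$ is smooth outside $0$. The remainder $\sigma_1:=\sigma-\sigma_0$ is supported in $[\tau,+\infty)$ and is smooth outside $\tau$. Formula \eqref{neu} applies again. The inclusion for singular supports of convolutions extends by truncation to distributions supported in $[0,+\infty)$. Hence $\sigma^{-1}$ and its powers are smooth outside $\tau\N$. This proves the claim on $\beta^{*j}$.
\end{proof}

\subsection{Proof of Lemma \ref{apriori}}\label{a2}
\begin{proof}
Take a real smooth function $\zeta$ with $\zeta=1$ on $(-\infty,0]$ and $\zeta=0$ on $[\ell-\tau,+\infty)$. For $\varphi\in\cS$, we have $P^*(\zeta\varphi)=\zeta\,(\check\mu*\varphi)-\zeta'\varphi$. Multiply by $\zeta\overline\varphi$, integrate over $(t,\ell-\tau)\times\Omega$, and take real parts. This gives
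\[
\|\varphi(t)\|_{L^2(\Omega)}^2+2\int_t^0\|A^{1/2}\varphi(s)\|_{L^2(\Omega)}^2\,ds\leq C\int_t^\ell\|\varphi(s)\|_{L^2(\Omega)}^2\,ds,\qquad t\leq0.
\]
By Gronwall's inequality and the equation, for each $T>0$,
\begin{equation}\label{energy}
\|\varphi(0)\|_{L^2(\Omega)}+\|\varphi\|_{L^2(-T,0;\cH^1)}+\|\partial_t\varphi\|_{L^2(-T,0;\cH^{-1})}\leq C_T\|\varphi\|_\ell.
\end{equation}
Next, the function
\[
g:=L^*((1-\zeta)\varphi)=\check\mu*(\zeta\varphi)-\zeta\,(\check\mu*\varphi)+\zeta'\varphi
\]
is supported in $[-\tau,\ell-\tau]$, and $\|g\|_{\cX^0}\leq C\|\varphi\|_\ell$ by \eqref{energy}. By \eqref{inv}, $\theta\varphi=\theta\zeta\varphi+\theta\cE^*g$. The term $\theta\cE^*g$ involves only finitely many terms of \eqref{defE}, and only compactly supported parts of their kernels. These have finite order. Hence $\|\theta\varphi\|_{\cX^{-N}}\leq C\|\varphi\|_\ell$ for some $N$, and $(i)$ follows.

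Now let $(\varphi_k)$ be $\ell$-null. By \eqref{energy} and the Aubin--Lions lemma, the restriction map from $(\cS,\|\cdot\|_\ell)$ to $L^2((-T,0)\times\Omega)$ is compact. So $(\varphi_k)$ is small on $(-T,0)\times\Omega$. By $(i)$, $\theta\varphi_k\to0$ weakly in $\cX^{-N}$. These functions are supported in a fixed bounded time interval, and $A$ has compact resolvent. Therefore $\theta\varphi_k\to0$ strongly in $\cX^{-N-1}$. This proves $(ii)$.
\end{proof}

\subsection{Proof of Lemma \ref{baire}}\label{a3}
\begin{proof}
Let $B_j$ be the set of pairs $(y_0,\phi)$ that are driven to rest by a control supported in $K_j$, of norm at most $j$. By Proposition \ref{back}, the corresponding solutions vanish after a time that depends only on $j$. Bounded sequences of controls have weakly convergent subsequences, and the solution depends linearly and continuously on $(y_0,\phi,u)$. So $B_j$ is closed. It is also convex and symmetric.

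The sets $B_j$ cover the space of data. By Baire's theorem, one of them has an interior point, and hence contains a ball centered at the origin. By scaling, the corresponding $K_j$ is a steering set. For the last assertion, take an exhaustion of $Q$ by compact sets.
\end{proof}

\begin{thebibliography}{99}
\bibitem{AFM} E. M. Ait Benhassi, M. Fadili and L. Maniar, Null controllability of degenerate parabolic equations with a time-varying delay, arXiv:1902.01907.
\bibitem{ABDM} F. Ammar Khodja, C. Bouzidi, C. Dupaix and L. Maniar, Null controllability of retarded parabolic equations, Math. Control Relat. Fields 4 (2014), 1--15.
\bibitem{BLR} C. Bardos, G. Lebeau and J. Rauch, Sharp sufficient conditions for the observation, control, and stabilization of waves from the boundary, SIAM J. Control Optim. 30 (1992), 1024--1065.
\bibitem{CC} T. Ceccherini-Silberstein and M. Coornaert, The Garden of Eden theorem for linear cellular automata, Ergodic Theory Dynam. Systems 26 (2006), 53--68.
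\bibitem{CRZ} F. W. Chaves-Silva, L. Rosier and E. Zuazua, Null controllability of a system of viscoelasticity with a moving control, J. Math. Pures Appl. 101 (2014), 198--222.
\bibitem{CZZ} F. W. Chaves-Silva, X. Zhang and E. Zuazua, Controllability of evolution equations with memory, SIAM J. Control Optim. 55 (2017), 2437--2459.
\bibitem{CGT} J. Cheeger, M. Gromov and M. Taylor, Finite propagation speed, kernel estimates for functions of the Laplace operator, and the geometry of complete Riemannian manifolds, J. Differential Geom. 17 (1982), 15--53.
\bibitem{CFMS} Y. Chitour, S. Fueyo, G. Mazanti and M. Sigalotti, Hautus--Yamamoto criteria for approximate and exact controllability of linear difference delay equations, arXiv:2210.13590.
\bibitem{CMS} Y. Chitour, G. Mazanti and M. Sigalotti, Approximate and exact controllability of linear difference equations, arXiv:1708.06175.
\bibitem{FM} M. Fliess and H. Mounier, Controllability and observability of linear delay systems: an algebraic approach, ESAIM Control Optim. Calc. Var. 3 (1998), 301--314.
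\bibitem{FI} A. V. Fursikov and O. Yu. Imanuvilov, Controllability of Evolution Equations, Lecture Notes Series 34, Seoul National University, 1996.
\bibitem{HV} J. K. Hale and S. M. Verduyn Lunel, Introduction to Functional Differential Equations, Springer, 1993.
\bibitem{Ho} L. H\"ormander, The Analysis of Linear Partial Differential Operators I, 2nd ed., Springer, 1990.
\bibitem{JG} D. P. Jha and R. K. George, Observability and null controllability for parabolic systems with delay and memory, arXiv:2506.22221.
\bibitem{Ka} Y. Kannai, Off diagonal short time asymptotics for fundamental solutions of diffusion equations, Comm. Partial Differential Equations 2 (1977), 781--830.
\bibitem{La} H. J. Landau, Necessary density conditions for sampling and interpolation of certain entire functions, Acta Math. 117 (1967), 37--52.
\bibitem{LLTT} J. Le Rousseau, G. Lebeau, P. Terpolilli and E. Tr\'elat, Geometric control condition for the wave equation with a time-dependent observation domain, Anal. PDE 10 (2017), 983--1015.
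\bibitem{LR} G. Lebeau and L. Robbiano, Contr\^ole exact de l'\'equation de la chaleur, Comm. Partial Differential Equations 20 (1995), 335--356.
\bibitem{MWY} Y. Ma, L. Wang and H. Yu, Rapid stabilizability of infinite-dimensional control systems with time delays, arXiv:2601.22819.
\bibitem{Ol} G. Olive, Compactness--uniqueness method for null controllability, arXiv:2611.14790.
\bibitem{Si} A. Sikora, Riesz transform, Gaussian bounds and the method of wave equation, Math. Z. 247 (2004), 643--662.
\bibitem{WYZ} G. Wang, H. Yu and Y. Zhang, Periodic propagation of singularities for heat equations with time delay, J. Differential Equations 469 (2026), 114347.
\bibitem{WZZ} G. Wang, Y. Zhang and E. Zuazua, Observability for heat equations with time-dependent analytic memory, Arch. Ration. Mech. Anal. 248 (2024), Paper No. 115.
\end{thebibliography}

\end{document}
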